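\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\h}{\mathbf{h}}

\begin{document}
\title[Phase diagram of antisymmetric $SU(q)$ ferromagnets]{Phase Diagram of Mean-Field $SU(q)$ Heisenberg Ferromagnet in Antisymmetric Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the phase diagram of the $SU(q)$ Heisenberg ferromagnet on the complete graph with $k$ fermions per site, that is, with spins in $\bigwedge^k\mathbb{C}^q$, for all $q\ge2$ and $1\le k\le q/2$. For $k<q/2$ there are exactly $k$ phase transitions, all of first order, and the $m$-th one leads to a phase with unbroken symmetry $S(U(m)\times U(q-m))$. The first transition occurs at $\beta=\frac{2(q-1)}{q-2k}\log\frac{q-k}{k}$, and the others are separated by explicit temperatures. For $k=q/2$ there is a single, continuous transition. The case $k=1$ was solved by Bj\"ornberg, and the case $k=2$ was studied in the physics literature by Polychronakos and Sfetsos.
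\end{abstract}
\maketitle

\section{Introduction}

The $SU(q)$ Heisenberg model describes the exchange interaction of localized fermions with $q$ flavors, such as ultracold alkaline-earth atoms \cite{Gor}. If every site holds $k$ fermions in one orbital, the spin at that site lies in the representation $\bigwedge^k\mathbb{C}^q$. These are the fundamental representations of $SU(q)$. This article concerns the ferromagnetic model on large complete graphs. We ask how many phases it has, how the symmetry is broken in each, and what the orders of the transitions are. Since $\bigwedge^{q-k}\mathbb{C}^q$ is dual to $\bigwedge^k\mathbb{C}^q$, we may assume $k\le q/2$.

\subsubsection*{The model with $k=1$}
For $q=2$ this is the spin-$\frac12$ ferromagnet, whose continuous transition was established by T\'oth \cite{Toth} and Penrose \cite{Pen}. For $q\ge3$ it is the quantum interchange model. Bj\"ornberg \cite{Bj} proved that it has one transition, of first order, at $\beta=\frac{2(q-1)}{q-2}\log(q-1)$; see also \cite{BFU,PS1}. Its variational problem is that of the Curie--Weiss--Potts model, for which the global minima are described in \cite{EW}, and the other critical points and their indices in \cite{Lee}.

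\subsubsection*{The model with $k\ge2$}
Polychronakos and Sfetsos \cite{PS2} set up the mean-field theory for general representations and applied it to $k=2$. They found a new feature: besides the paramagnetic phase there are two distinct ferromagnetic phases. We know of no determination of the phase diagram for $k\ge3$.

Two difficulties arise for $k\ge2$. The entropy is no longer an explicit sum over the flavors, so the critical points cannot be read off from a scalar equation. Moreover, many ordered phases compete, and their free energies are hypergeometric functions that are very close to one another when $k$ is near $q/2$.

\subsubsection*{Main contribution of the article}
We solve the problem for all $q$ and $k$. If $k<q/2$, there are $k$ critical (inverse) temperatures
\[
0<\beta_1<\beta_2<\cdots<\beta_k\ ,
\]
and on cooling the symmetry is broken in the order
\[
SU(q)\to S(U(1)\times U(q-1))\to S(U(2)\times U(q-2))\to\cdots\to S(U(k)\times U(q-k))\ .
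\]
Thus the flavors become polarized one at a time. No step is skipped or reversed, each step is of first order, and there is no other singularity. If $k=q/2$, the cascade is replaced by one continuous transition.

The proof first shows that a local minimum of the potential has at most two distinct coordinates. For $k=1$, this reduction and the sign count for the Hessian can be done explicitly \cite{EW,Lee}. For general $k$, we use an exchange identity which expresses the Hessian at a critical point through a conditionally negative definite kernel. The same identity gives a Riccati equation along each two-valued branch, and this allows us to compare the branches without evaluating them.

\subsubsection*{Related studies}
The function $\Phi$ in \eqref{e:F} also appears in concentration bounds for exchangeable variables. In that context, Lee and Kim \cite{LK} reduced the corresponding global extremal problem to two-valued vectors. Theorem \ref{t:index} is a statement about all critical points and is proved independently. Other quantum models on complete graphs are treated in \cite{BRR,LPS,Ryan}, and the Davies dynamics for $k=1$ in \cite{ELRS}.

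\section{Model}

Fix $q\ge2$ and $1\le k\le q/2$, and put $p=k/q$ and $d=q-2k$.

\subsection{Hamiltonian}
Let $E_{ij}$ be the operator on $V=\bigwedge^k\mathbb{C}^q$ induced by the $(i,j)$ matrix unit, and let $E_{ij}^u$ be its copy acting on the $u$-th factor of $V^{\otimes N}$. The Hamiltonian and the partition function are
\[
\mathbb{H}_N=-\frac1{2N}\sum_{u,v=1}^N\sum_{i,j=1}^qE^u_{ij}E^v_{ji}\ ,\qquad Z_N(\beta)=\operatorname{tr}e^{-\beta\mathbb{H}_N}\ .
\]
The space $V^{\otimes N}$ splits into isotypic components under $U(q)$. They are indexed by Young diagrams $\lambda=(\lambda_1\ge\cdots\ge\lambda_q)$ with $kN$ boxes and $\lambda_1\le N$. The diagram $\lambda$ plays the role of the total spin. We write $\mu_N^\beta$ for its law in the Gibbs state.

\subsection{Potential Function}
Let $S$ be a uniformly random $k$-subset of $\{1,\dots,q\}$ and let $\xi_i=\mathbf 1(i\in S)$. On $\Xi=\{h\in\mathbb{R}^q:\sum_ih_i=0\}$ define
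\begin{equation}\label{e:F}
\Phi(h)=\log\E\,e^{h\cdot\xi}\ ,\qquad F_\beta(h)=\frac{|h|^2}{2\beta}-\Phi(h)\ .
\end{equation}
Let $\PP_h$ be the law of $\xi$ tilted by $e^{h\cdot\xi}$, and let $x_i=x_i(h)=\PP_h(\xi_i=1)$. Then $h$ is a critical point of $F_\beta$ if and only if
\begin{equation}\label{e:crit}
h_i=\beta(x_i-p)\quad\text{for all }i\ .
\end{equation}
The set $\M_\beta$ of global minima of $F_\beta$ is nonempty, compact, and invariant under permutations of the coordinates. The following standard reduction is proved in the appendix.

\begin{prop}\label{p:free}
For every $\beta>0$,
\[
\psi(\beta):=\lim_{N\to\infty}\frac1N\log Z_N(\beta)=\log\binom qk+\frac{\beta k^2}{2q}-\min F_\beta\ .
\]
Moreover, the distance from $\lambda/N$ to $\{x(h):h\in\M_\beta,\ h_1\ge\cdots\ge h_q\}$ tends to $0$ in $\mu_N^\beta$-probability.
\end{prop}

Our task is therefore to find $\M_\beta$ for every $\beta$.

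\section{Main Result for Phase Diagram}

\subsection{Critical Points of $F_\beta$}
For $0\le m\le q-1$ and $t\ge0$, let
\[
\h_m(t)=t\,(\underbrace{1,\dots,1}_{m},0,\dots,0)-\frac{mt}q\,(1,\dots,1)\in\Xi\ .
\]
A point has \emph{type} $m\ge1$ if it is a permutation of $\h_m(t)$ for some $t>0$. The origin has type $0$. For a minimum of type $m\ge1$, the limiting Young diagram has $m$ equal long rows and $q-m$ equal short rows, and the stabilizer of $\operatorname{diag}(x)$ in $SU(q)$ is $S(U(m)\times U(q-m))$.

\begin{thm}\label{t:index}
If a critical point of $F_\beta$ has $\ell$ distinct coordinates, then the Hessian at this point has at least $\ell-2$ negative eigenvalues. In particular, every local minimum has a type.
\end{thm}

\subsection{Critical Temperatures}
Define a strictly increasing function on $[0,1)$ by
\[
\Theta(y)=\frac{4(q-1)}q\,\frac{\artanh y}{y}\ ,\qquad\Theta(0)=\frac{4(q-1)}q\ .
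\]
For $k<q/2$ and $1\le j\le k$, let
\begin{equation}\label{e:gamma}
T_j=\frac{(q-2)(q-2k)}{q(q-2j)}\ ,\qquad\gamma_j=\Theta(T_j)\ .
\end{equation}
Then $\gamma_1<\cdots<\gamma_k$, and
\[
\gamma_1=\frac{2(q-1)}{q-2k}\log\frac{q-k}k\ ,\qquad\gamma_k=\frac{2(q-1)}{q-2}\log(q-1)\ .
\]
These numbers will separate the critical temperatures.

\subsection{Stable Phases}
An \emph{orbit} is the set of all permutations of one point.

\begin{thm}\label{t:main}
Let $k<q/2$. There are numbers $\beta_1,\dots,\beta_k$ with
\[
\beta_1=\gamma_1\quad\text{and}\quad\gamma_{m-1}<\beta_m<\gamma_m\quad(2\le m\le k)
\]
for which the following hold. We set $\beta_0=0$ and $\beta_{k+1}=\infty$.
\begin{enumerate}
\item For $0\le m\le k$ and $\beta\in(\beta_m,\beta_{m+1})$, the set $\M_\beta$ is a single orbit of type $m$, which depends analytically on $\beta$.
\item For $1\le m\le k$, the set $\M_{\beta_m}$ consists of two orbits, of types $m-1$ and $m$. The latter has the larger norm.
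\end{enumerate}
\end{thm}

\begin{thm}\label{t:half}
Let $k=q/2$ and $\beta_c=4(q-1)/q$. If $\beta\le\beta_c$, then $\M_\beta=\{0\}$. If $\beta>\beta_c$, then $\M_\beta$ is a single orbit of type $k$, which depends analytically on $\beta$ and tends to $0$ as $\beta\downarrow\beta_c$.
\end{thm}

For example, for $q=7$ and $k=3$ there are three transitions, with $\beta_1=12\log\frac43\approx3.452$, $\gamma_2\approx3.496$, and $\gamma_3\approx4.300$.

\subsection{Free Energy}
\begin{cor}
If $k<q/2$, then $\psi$ is analytic outside $\{\beta_1,\dots,\beta_k\}$, and $\psi'$ jumps at each $\beta_m$. If $k=q/2$, then $\psi$ is $C^1$ and fails to be analytic only at $\beta_c$.
\end{cor}

\begin{proof}
Where $\M_\beta$ is the orbit of an analytic curve $h(\beta)$, the function $\psi$ is analytic and $\psi'(\beta)=k^2/(2q)+|h(\beta)|^2/(2\beta^2)$. A limit of global minima is a global minimum, so the jumps follow from Theorem \ref{t:main}(2). For $k=q/2$, the function $\psi'$ is continuous, constant on $(0,\beta_c]$, and larger than that constant afterwards.
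\end{proof}

\begin{rem}
The appendix shows that $\psi$ is also the limiting pressure of the classical model whose spins are $k$-subsets $S_u$, with energy $-\frac1{2N}\sum_{u,v}|S_u\cap S_v|$. This model therefore has the same transitions.
\end{rem}

\section{Critical Points of $F_\beta$}

Exchanging two flavors $i\ne j$ gives
\[
\PP_h(\xi_i=1,\xi_j=0)=e^{h_i-h_j}\,\PP_h(\xi_i=0,\xi_j=1)\ ,
\]
and the difference of these two probabilities is $x_i-x_j$. Hence
\begin{equation}\label{e:exch}
\PP_h(\xi_i\ne\xi_j)=(x_i-x_j)\coth\frac{h_i-h_j}2\qquad\text{if }h_i\ne h_j\ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:index}]
Let $h$ be a critical point, and let $I$ be a set of $\ell$ indices at which $h$ takes distinct values. Put $K(u)=\frac u2\coth\frac u2$, with $K(0)=1$. By \eqref{e:crit} and \eqref{e:exch}, for distinct $i,j\in I$,
\[
\frac\beta2\Var_h(\xi_i-\xi_j)=K(h_i-h_j)-\frac{(h_i-h_j)^2}{2\beta}\ .
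\]
Consider the vectors $z$ supported on $I$ with $\sum z_i=\sum z_ih_i=0$. For $\ell\ge2$ they form a space of dimension $\ell-2$. For such $z$,
\[
\Var_h(z\cdot\xi)=-\frac12\sum_{i,j}z_iz_j\Var_h(\xi_i-\xi_j)\ ,\qquad\sum_{i,j}z_iz_j(h_i-h_j)^2=0\ .
\]
Therefore,
\[
\beta\,\nabla^2F_\beta(h)[z,z]=|z|^2-\beta\Var_h(z\cdot\xi)=\sum_{i,j}z_iz_jK(h_i-h_j)\ .
\]
The partial fraction expansion of $\coth$ reads
\[
K(u)=1+2\sum_{n\ge1}\Big(1-\frac{(2\pi n)^2}{u^2+(2\pi n)^2}\Big)\ .
\]
The constants do not contribute, since $\sum z_i=0$. Each kernel $1/(u^2+(2\pi n)^2)$ has a positive Fourier transform and so is strictly positive definite. Thus the quadratic form is negative for $z\ne0$.
\end{proof}

Global minima satisfy a further condition, obtained by moving one coordinate.

\begin{lem}\label{l:one}
If $h\in\M_\beta$, then $\beta\le\Theta(|2x_i-1|)$ for every $i$.
\end{lem}

\begin{proof}
Add $s$ to $h_i$ and subtract $s/q$ from all coordinates. By \eqref{e:crit}, $F_\beta$ changes by
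\[
sx_i+\frac{(q-1)s^2}{2q\beta}-\log(1-x_i+x_ie^s)\ge0\ .
\]
If $x_i\ne\frac12$, take $s=4\artanh(1-2x_i)$, for which the logarithm equals $s/2$. If $x_i=\frac12$, expand to second order at $s=0$.
\end{proof}

\section{Preliminary Analysis on Two-Valued Points}

\subsection{Riccati Equation}
Let $1\le m\le q-1$. At the point $\h_m(t)$, define
\[
a_m=2x_1-1\ ,\quad b_m=1-2x_q\ ,\quad\delta_m=\frac{a_m+b_m}2=x_1-x_q\ ,\quad\varepsilon_m=\frac{a_m-b_m}2\ .
\]
These are functions of $t$, and we drop the index $m$ when it is fixed. Since $mx_1+(q-m)x_q=k$,
\begin{equation}\label{e:lin}
qa=2(q-m)\delta-d\ ,\qquad qb=2m\delta+d\ ,\qquad q\varepsilon=(q-2m)\delta-d\ .
\end{equation}
Let $X=\xi_1+\cdots+\xi_m$ and $w_m=m(q-m)/q$. Then $|\h_m(t)|^2=w_mt^2$, and
\begin{equation}\label{e:der}
\frac d{dt}\Phi(\h_m(t))=w_m\delta\ ,\qquad\delta'=\frac{\Var X}{w_m}\ ,\qquad\frac d{dt}F_\beta(\h_m(t))=w_m\Big(\frac t\beta-\delta\Big)\ .
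\end{equation}
In particular, $a$, $b$, and $\delta$ are strictly increasing, $\delta(0)=0$, and $\delta<1$. As $t\to\infty$, $\delta$ tends to $(q-k)/(q-m)$ if $m\le k$, and to $k/m$ if $m\ge k$.

The next lemma is a form of the classical relation between the mean and the variance of the noncentral hypergeometric law (cf. \cite{Hark}).

\begin{lem}
For $t>0$,
\begin{equation}\label{e:ric}
\frac4q\,\delta'=2\delta\coth\frac t2-1-\delta^2+\varepsilon^2\ .
\end{equation}
\end{lem}

\begin{proof}
Since $\sum_i\xi_i=k$, we have $-\operatorname{Cov}(\xi_1,\xi_q)=\Var X/(m(q-m))=\delta'/q$. Hence
\[
\PP(\xi_1\ne\xi_q)=x_1(1-x_q)+x_q(1-x_1)+\frac{2\delta'}q=\frac{1+\delta^2-\varepsilon^2}2+\frac{2\delta'}q\ .
\]
By \eqref{e:exch}, the left side equals $\delta\coth(t/2)$.
\end{proof}

\subsection{Third Cumulant}
In this subsection $1\le m\le k$, so that $X$ takes all the values $0,\dots,m$. The generating polynomial of a hypergeometric law has only real zeros \cite{VM}. Hence $X$ has the law of a sum of $m$ independent Bernoulli variables, whose parameters $p_i(t)\in(0,1)$ satisfy $p_i'=p_i(1-p_i)$ and have average $x_1$. Put $M_r=\frac1m\sum_i(p_i-x_1)^r$ and
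\begin{gather*}
c=\frac{\delta'}q\ ,\qquad\kappa=\frac{\delta''}{\delta'}\ ,\qquad\eta=\frac{M_2}c\ge0\ ,\\
v_+=\frac{1-a^2}4\ ,\qquad v_-=\frac{1-b^2}4\ ,\qquad g_\pm=(q-1)c-v_\pm\ .
\end{gather*}
From $\Var X=\sum p_i(1-p_i)=m(v_+-M_2)$ we obtain
\begin{equation}\label{e:eta}
(q-m)c=v_+-M_2\ ,\qquad\eta=m-1-g_+/c\ .
\end{equation}
The third cumulant of $X$ is $\kappa\Var X=\sum p_i(1-p_i)(1-2p_i)$. Expanding this sum around $x_1$ gives
\begin{equation}\label{e:kap}
\kappa+a=\frac{2(aM_2+M_3)}{(q-m)c}\ .
\end{equation}

\begin{lem}
For $t>0$,
\begin{align}
\delta(\kappa+\delta)&=(q-m)g_++mg_--g_+g_-/c\ ,\label{e:id1}\\
\delta(\kappa+a)&=(q-m+1)g_++\eta g_-\ .\label{e:id2}
\end{align}
\end{lem}

\begin{proof}
Let $C=\coth(t/2)$. Differentiating \eqref{e:ric} and multiplying by $\delta/4$ gives
\[
c\kappa\delta=\frac{qc}2\Big[\delta C-\delta^2+\Big(1-\frac{2m}q\Big)\delta\varepsilon\Big]-\frac{\delta^2C^2-\delta^2}4\ .
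\]
Equation \eqref{e:ric} itself says that $\delta C=\delta^2+v_++v_-+2c$. We also have $\delta\varepsilon=v_--v_+$ and $(\delta^2+v_++v_-)^2=\delta^2+4v_+v_-$. Inserting these three relations, we get
\[
c\,\delta(\kappa+\delta)=(q-1)c^2+c\big[(m-1)v_++(q-m-1)v_-\big]-v_+v_-\ .
\]
The substitution $v_\pm=(q-1)c-g_\pm$ turns this into \eqref{e:id1}. Finally, \eqref{e:id2} follows from $\delta(a-\delta)=\delta\varepsilon=g_+-g_-$ and \eqref{e:eta}.
\end{proof}

\begin{lem}\label{l:skew}
If $a(t)\ge0$, then $\kappa+a\le2\eta a/(q-m)$ at $t$.
\end{lem}

\begin{proof}
By \eqref{e:kap}, it suffices to show that $M_3\le0$. Let $t_0\ge0$ be the zero of $a$. At $t_0$ we have $\E X=m/2$ and $\E(X-m/2)^3=2mM_3$. For $s\in[0,m/2]$ with $m/2+s\in\mathbb{Z}$,
\[
\log\frac{\PP(X=m/2+s)}{\PP(X=m/2-s)}=2t_0s+\varphi_{k-m/2}(s)-\varphi_{q-k-m/2}(s)\ ,
\]
where $\varphi_z(s)=\log\Gamma(z+1+s)-\log\Gamma(z+1-s)$. The trigamma function is convex, so $\varphi_z''(s)$ increases with $z$. Since $k\le q-k$, the right side is a concave function of $s\in[0,m/2]$, and it vanishes at $0$. Thus, for some $s_0\ge0$, the difference
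\[
D(s)=\PP(X=m/2+s)-\PP(X=m/2-s)
\]
is nonnegative for $s\le s_0$ and nonpositive for $s>s_0$. As $\sum_ssD(s)=0$, we obtain
\[
2mM_3(t_0)=\sum_ss^3D(s)=\sum_ss(s^2-s_0^2)D(s)\le0\ .
\]

It remains to see that this sign persists, which is an instance of the monotonicity of skewness under concave maps \cite{vZ}. Directly, $(p_i-x_1)'=-a(p_i-x_1)-(p_i-x_1)^2+M_2$, so
\[
M_3'=-3aM_3-3(M_4-M_2^2)\le-3aM_3\ .
\]
Hence $M_3(t)\le0$ for all $t\ge t_0$.
\end{proof}

\section{Analysis of Two-Valued Branches}

\subsection{Comparison of Types}
Let $L_m(r)=\Phi(\h_m(r/\sqrt{w_m}))$ be the value of $\Phi$ at the points of type $m$ and norm $r$.

\begin{lem}\label{l:cross}
The following hold for $r>0$.
\begin{enumerate}
\item If $m>k$, then $L_m(r)<L_k(r)$.
\item Let $1\le m<n\le k$. If $L_n(r)\ge L_m(r)$, then $L_n'(r)>L_m'(r)$, and $L_n>L_m$ on $(r,\infty)$.
\item If $k=q/2$ and $m<k$, then $L_m(r)<L_k(r)$.
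\end{enumerate}
\end{lem}

\begin{proof}
Put $u_m=L_m'>0$, $\sigma=1-2m/q$, $s=w_m^{-1/2}$, and $z=\sigma s$. By \eqref{e:lin} and \eqref{e:der}, equation \eqref{e:ric} becomes
\[
\frac4q\,(u_m'+u_m^2)=C_m(r)\,u_m-1+\frac{d^2}{q^2}\ ,\qquad C_m(r)=2s\coth\frac{rs}2-\frac{2d}q\,z\ .
\]
Regard $m$ as a real parameter in the definition of $C_m$. Then $z$ is strictly decreasing in $m$, and $s^2=z^2+4/q$. Hence
\begin{equation}\label{e:dC}
\frac{\partial C_m}{\partial z}=2\Big[\sigma\,\theta\Big(\frac{rs}2\Big)-\frac dq\Big]\ ,
\end{equation}
where $\theta(y)=(y\coth y)'$ increases strictly from $0$ to $1$ on $(0,\infty)$.

For integers $m<n$, the difference $\Delta=u_n-u_m$ satisfies
\[
\Delta'=P\Delta+\frac q4\,u_m(C_n-C_m)\ ,\qquad P=\frac q4C_n-u_m-u_n\ .
\]
Therefore $\widetilde\Delta(r)=\Delta(r)\exp(-\int_1^rP)$ has a derivative of the same sign as $C_n-C_m$. Moreover, $u_m(\infty)^2=w_m\delta_m(\infty)^2$ equals
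\[
\frac{m(q-k)^2}{q(q-m)}\quad\text{for }m\le k\ ,\qquad\frac{(q-m)k^2}{qm}\quad\text{for }m\ge k\ .
\]
It is thus strictly increasing up to $m=k$ and strictly decreasing afterwards.

For (1), compare $k$ with $n>k$. Between these indices $\sigma<d/q$, so \eqref{e:dC} is negative and $C_n>C_k$. Then $\widetilde\Delta$ is increasing, and it is negative for large $r$. Hence $\Delta<0$ everywhere, and we integrate from $L_n(0)=L_k(0)=0$.

For (2), we have $\sigma>0$ between $m$ and $n$, so $C_m-C_n$ is strictly increasing in $r$. Thus $\widetilde\Delta$ first increases and then decreases strictly, where either stage may be absent. It is positive for large $r$. Hence there is $r_0\ge0$ with $\Delta<0$ on $(0,r_0)$ and $\Delta>0$ on $(r_0,\infty)$. Now $L_n(r)\ge L_m(r)$ forces $r>r_0$, and (2) follows.

If $d=0$, then $C_m>C_n$ everywhere in case (2). Thus $\widetilde\Delta$ is decreasing and $\Delta>0$ everywhere, which proves (3).
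\end{proof}

\subsection{An Explicit Barrier}
In this subsection $k<q/2$. Let $\rho=q/(q-2)$, and for $t>0$ put
\[
\tau=\frac t{2(\rho+1)}\ ,\qquad T=\tanh\tau\ ,\qquad U=\tanh\rho\tau\ ,\qquad Y(t)=\rho T\ .
\]
By concavity of $\tanh$, we have $U<Y$. Let $t_j$ be the value of $t$ at which $T=T_j$, and let $Y_j=Y(t_j)$. By \eqref{e:gamma},
\begin{equation}\label{e:Yj}
d=(q-2j)Y_j\ ,\qquad qT_j=(q-2)Y_j\ ,\qquad t_j=\gamma_jY_j\ .
\end{equation}
Since $Y$ is concave and $Y(0)=0$,
\begin{equation}\label{e:conc}
Y(t)\le t/\gamma_j\qquad\text{for }t\ge t_j\ .
\end{equation}

\begin{lem}\label{l:bar}
The following hold.
\begin{enumerate}
\item If $1\le m\le k-1$, then $\delta_m<Y$ on $[t_{m+1},\infty)$.
\item If $2\le m\le k$, then $\delta_m<Y$ on $(0,t_{m-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that $\delta_m'(t)>Y'(t)$ whenever $\delta_m(t)=Y(t)$ and $t$ lies in the interval in question. At such a point $q\varepsilon_m=(q-2m)Y-d$. By \eqref{e:Yj}, this is at least $2Y$ in case (1) and at most $-2Y$ in case (2). In both cases $|\varepsilon_m|\ge2Y/q=(\rho-1)T$. Also, $U<\rho T$ gives
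\[
\coth\frac t2=\frac{1+TU}{T+U}>\frac{1+\rho T^2}{(\rho+1)T}\ .
\]
Therefore, by \eqref{e:ric},
\[
\frac4q\,\delta_m'>\frac{2\rho(1+\rho T^2)}{\rho+1}-1-(2\rho-1)T^2=\frac{\rho-1}{\rho+1}\,(1-T^2)=\frac4q\,Y'\ .
\]
Consequently, if $\delta_m\ge Y$ at one point of the interval, then $\delta_m\ge Y$ at all its later points. Since $\delta_m<1<\rho=Y(\infty)$, this proves (1).

For (2), it remains to check the right endpoint. Let $j=m-1$ and $t=t_j$, and set $b_0=d/q$. Up to a common shift, $\h_n(t)$ arises from $\h_{n-1}(t)$ by adding $t$ to the $n$-th coordinate. This multiplies the odds of $\{\xi_n=1\}$ by $e^t$. Hence, for $1\le n\le q-1$,
\begin{equation}\label{e:odds}
\artanh a_n+\artanh b_{n-1}=\frac t2=\tau+\rho\tau\ .
\end{equation}
By (1), \eqref{e:lin}, and \eqref{e:Yj}, we have $qb_{j-1}\le2(j-1)Y_j+d=qT$; for $j=1$ this is an equality. So \eqref{e:odds} gives $a_j\ge U$. Next, by \eqref{e:lin},
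\[
(q-j)b_j=ja_j+d\ge jU+(q-2j)Y_j>(q-j)U\ .
\]
Using \eqref{e:odds} again, we get $a_{j+1}<T$. Thus
\[
2(q-j-1)\delta_{j+1}=qa_{j+1}+d<qT+d=2(q-j-1)Y_j\ ,
\]
that is, $\delta_m(t_{m-1})<Y(t_{m-1})$.
\end{proof}

\subsection{Convexity along a Branch}
The next lemma shows that $F_\beta$ is strictly convex on the part of a branch allowed by Lemma \ref{l:one}.

\begin{lem}\label{l:conv}
Let $1\le m\le k<q/2$ and $0<y<1$. If $a_m(t)\ge y$ and $b_m(t)\ge y$, then $\delta_m'(t)<1/\Theta(y)$.
\end{lem}

\begin{proof}
Suppose the contrary, and put $f(y)=(\artanh y)/y$. Then $(q-1)c\ge1/(4f(y))$. The function
\[
(1-y^2)f(y)=1-\sum_{n\ge1}\frac{2y^{2n}}{4n^2-1}
\]
is decreasing and less than $1$. Since $v_\pm\le(1-y^2)/4$, it follows that $g_\pm>0$. By \eqref{e:id2} and Lemma \ref{l:skew},
\[
(q-m+1)g_++\eta g_-\le\frac{\eta\,(a^2+ab)}{q-m}\ .
\]
This inequality and \eqref{e:eta} give $0<\eta<m-1$. Hence $m\ge2$, and
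\begin{equation}\label{e:key}
Rg_++(q-m)g_-\le a^2+ab\ ,\qquad R=\frac{(q-m)(q-m+1)}{m-1}\ .
\end{equation}

We now bound $g_\pm$ from below. By \eqref{e:eta}, $v_+\ge(q-m)c>(q-1)c/2$, so $(1-y^2)f(y)>\frac12$. At $y=\frac45$ the left side equals $\frac9{20}\log3<\frac12$. Hence $y<\frac45$. Next,
\[
\frac{(1-\frac37y^2)f(y)-1}{y^2}=-\frac2{21}+\sum_{n\ge2}\frac{8n-10}{7(4n^2-1)}\,y^{2n-2}
\]
is increasing in $y$. It is negative at $y=\frac45$, because $\frac{127}{140}\log3<1$. Therefore $1/f(y)>1-\frac37y^2$. With $z=\min\{a,b\}\ge y$, we obtain
\[
g_+>\frac{z^2}7+\frac{a^2-z^2}4\ ,\qquad g_->\frac{z^2}7+\frac{b^2-z^2}4\ .
\]

Since $q\ge2m+1$ and $m\ge2$, we have $R\ge6$, $q-m\ge2$, and
\[
R+q-m\ge\frac{(m+1)(2m+1)}{m-1}=14+\frac{(2m-5)(m-3)}{m-1}\ge14\ .
\]
The left side of \eqref{e:key} thus exceeds
\[
2z^2+\frac32(a^2-z^2)+\frac12(b^2-z^2)=\frac{3a^2+b^2}2\ge a^2+ab\ ,
\]
which is a contradiction.
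\end{proof}

\begin{lem}\label{l:halfc}
If $k=q/2$, then $\delta_k''<0$ on $(0,\infty)$.
\end{lem}

\begin{proof}
Here $a=b=\delta$ and $g_+=g_-=:g$, so \eqref{e:id1} reads
\begin{equation}\label{e:half}
\delta(\kappa+\delta)=2kg-g^2/c=(k+1+\eta)g\ .
\end{equation}
As $t\to\infty$, all $p_i$ tend to $1$, and so $\kappa\to-1$. Suppose that $\kappa$ has a positive zero. At the largest one, $\kappa'\le0$. At this point \eqref{e:half} gives $g>0$, hence $\eta<k-1$, while Lemma \ref{l:skew} gives $\eta\ge k/2$. Therefore $k>2$ and $\eta>1$. Moreover, $c'=c\kappa=0$ and $g'=\delta\delta'/2$ there. Differentiating \eqref{e:half}, we find
\[
\delta\kappa'+2\delta\delta'=(k-g/c)\,\delta\delta'=(1+\eta)\,\delta\delta'\ .
\]
Thus $\kappa'=(\eta-1)\delta'>0$, a contradiction.
\end{proof}

\section{Characterization of Global Minima}

A point of $\M_\beta$ maximizes $\Phi$ among the points of the same norm. By Theorem \ref{t:index} and Lemma \ref{l:cross}(1), it has a type in $\{0,\dots,k\}$.

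\subsection{Proof of Theorem \ref{t:main}}
Throughout this subsection $k<q/2$.

\begin{lem}\label{l:mono}
Let $h\in\M_\beta$ and $\tilde h\in\M_{\tilde\beta}$. If $\beta<\tilde\beta$, then $|h|\le|\tilde h|$. If $|h|\le|\tilde h|$, then the type of $h$ is at most that of $\tilde h$.
\end{lem}

\begin{proof}
The first claim follows by adding $F_\beta(h)\le F_\beta(\tilde h)$ and $F_{\tilde\beta}(\tilde h)\le F_{\tilde\beta}(h)$.

For the second, suppose that $h$ has type $n$ and $\tilde h$ has type $m<n$. Then $r=|h|>0$, and so $m\ge1$. We have $L_n(r)\ge L_m(r)$ and $L_n(|\tilde h|)\le L_m(|\tilde h|)$. By Lemma \ref{l:cross}(2), this forces $|\tilde h|=r$, $L_n(r)=L_m(r)$, and $L_n'(r)>L_m'(r)$. But then both points minimize $F_\beta$, so $L_n'(r)=r/\beta=L_m'(r)$, a contradiction.
\end{proof}

\begin{lem}\label{l:uniq}
Let $\beta\ge\gamma_1$, and write $\beta=\Theta(y)$. If $\h_m(t)\in\M_\beta$ with $m\ge1$ and $t>0$, then $a_m(t)\ge y$, $b_m(t)\ge y$, and $\delta_m'(t)<1/\beta$. Moreover, $\M_\beta$ contains at most one orbit of each type.
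\end{lem}

\begin{proof}
We have $y\ge T_1=d/q$, and Lemma \ref{l:one} gives $|a_m|,|b_m|\ge y$. Since $a_m>-d/q$ and $b_m>0$, we obtain $a_m,b_m\ge y$. These inequalities persist on $[t,\infty)$. By Lemma \ref{l:conv}, $\delta_m'<1/\beta$ on that interval. By \eqref{e:der}, there is no critical point $\h_m(s)$ with $s>t$.
\end{proof}

The main step is to identify the type at the temperatures $\gamma_j$.

\begin{prop}\label{p:gamma}
For $2\le j\le k$, every point of $\M_{\gamma_j}$ has type $j$. Every point of $\M_{\gamma_1}$ has type $0$ or $1$.
\end{prop}

\begin{proof}
If $0\in\M_{\gamma_j}$, then Lemma \ref{l:one} gives $T_j\le d/q=T_1$, so $j=1$. Now let $\h_m(t)\in\M_{\gamma_j}$ with $1\le m\le k$ and $t>0$. Then $\delta_m(t)=t/\gamma_j$, and $a_m(t),b_m(t)\ge T_j$ by Lemma \ref{l:uniq}. By \eqref{e:lin} and \eqref{e:Yj},
\begin{equation}\label{e:thr}
b_m\ge T_j\iff\delta_m\ge\frac{j-1}m\,Y_j\ ,\qquad a_m\ge T_j\iff\delta_m\ge\frac{q-j-1}{q-m}\,Y_j=:\delta^*\ .
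\end{equation}

Suppose that $m<j$. Then $\delta_m(t)\ge Y_j$, so $t\ge t_j\ge t_{m+1}$. By \eqref{e:conc}, $\delta_m(t)=t/\gamma_j\ge Y(t)$. This contradicts Lemma \ref{l:bar}(1).

Suppose that $m>j$. Then $\delta^*\ge Y_j$. Let $s_0\le t$ solve $\delta_m(s_0)=\delta^*$. By \eqref{e:thr}, we have $a_m,b_m\ge T_j$ on $[s_0,t]$. By Lemma \ref{l:conv}, the function $\delta_m(s)-s/\gamma_j$ decreases on this interval, and it vanishes at $t$. Therefore $s_1:=\gamma_j\delta^*\ge s_0$. Since also $s_1\ge t_j$, we get from \eqref{e:conc} that
\[
\delta_m(s_1)\ge\delta^*=s_1/\gamma_j\ge Y(s_1)\ .
\]
On the other hand, \eqref{e:Yj} gives
\[
2(q-m)\delta^*=qT_j+d\le qT_{m-1}+d=2(q-m)Y_{m-1}\ .
\]
Hence $s_1\le\gamma_{m-1}Y_{m-1}=t_{m-1}$. This contradicts Lemma \ref{l:bar}(2), and so $m=j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We begin with $\beta=\gamma_1$, where
\[
F_{\gamma_1}(\h_1(t))=\frac{(1-2p)\,t^2}{4\log\frac{1-p}p}+pt-\log(1-p+pe^t)\ .
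\]
The Kearns--Saul inequality \cite{KS,BK} states that this expression is nonnegative for all real $t$. It vanishes at $t_*=2\log\frac{1-p}p>0$. By Proposition \ref{p:gamma} and Lemma \ref{l:uniq}, we conclude that $\min F_{\gamma_1}=0$ and that $\M_{\gamma_1}$ consists of $0$ and the orbit of $\h_1(t_*)$. For $h\ne0$, the value $F_\beta(h)$ is strictly decreasing in $\beta$. Hence $\M_\beta=\{0\}$ for $\beta<\gamma_1$, and $0\notin\M_\beta$ for $\beta>\gamma_1$. Set $\beta_1=\gamma_1$.

For $2\le m\le k$, let $\beta_m$ be the infimum of all $\beta$ for which $\M_\beta$ contains a point of type at least $m$. By Lemma \ref{l:mono}, all minima have type at least $m$ for $\beta>\beta_m$, and at most $m-1$ for $\beta<\beta_m$. By Proposition \ref{p:gamma}, $\gamma_{m-1}\le\beta_m\le\gamma_m$, and only the types $m-1$ and $m$ occur for $\beta\in(\gamma_{m-1},\gamma_m)$.

By \eqref{e:crit}, the sets $\M_\beta$ are bounded, locally uniformly in $\beta$. For $\beta>\gamma_1$, their points have norm at least $|\h_1(t_*)|$. Thus a limit of such minima of a fixed type is a minimum of the same type. Letting $\beta\downarrow\beta_m$, we find a point of type at least $m$ in $\M_{\beta_m}$, so $\beta_m>\gamma_{m-1}$. Letting $\beta\uparrow\beta_m$, we then find a point of type $m-1$, so $\beta_m<\gamma_m$.

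This determines the types present in $\M_\beta$ for every $\beta$. By Lemma \ref{l:uniq}, each type contributes one orbit. By Lemma \ref{l:mono}, the higher of two coexisting types has the larger norm. Finally, on $(\beta_m,\beta_{m+1})$ with $m\ge1$, the parameter $t$ of the minimum is continuous in $\beta$ by uniqueness. It solves $\delta_m(t)=t/\beta$ with $\delta_m'(t)<1/\beta$, so it is analytic by the implicit function theorem.
\end{proof}

\subsection{Proof of Theorem \ref{t:half}}
By Lemma \ref{l:cross}(1) and (3), every nonzero global minimum has type $k$. By Lemma \ref{l:halfc}, the bounded function $\delta_k$ is strictly concave, with $\delta_k(0)=0$. The variance of the hypergeometric law gives
\[
\delta_k'(0)=\frac{q\,p(1-p)}{q-1}=\frac1{\beta_c}\ .
\]
If $\beta\le\beta_c$, then \eqref{e:der} shows that $F_\beta(\h_k(t))$ is strictly increasing in $t$, so $\M_\beta=\{0\}$. If $\beta>\beta_c$, the equation $\delta_k(t)=t/\beta$ has exactly one positive root, and this root is the unique minimum along the branch. It satisfies $\delta_k'(t)<1/\beta$, so it is analytic in $\beta$. By strict concavity, it tends to $0$ as $\beta\downarrow\beta_c$.\qed

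\appendix
\section{Proof of Proposition \ref{p:free}}

On the component indexed by $\lambda$, the operator $-2N\mathbb{H}_N$ is the quadratic Casimir, which equals
\[
\sum_i\lambda_i(\lambda_i+q+1-2i)=|\lambda|^2+O(N)\ .
\]
Let $n(\nu)$ be the dimension of the weight space of weight $\nu$ in $V^{\otimes N}$. It is the number of $N$-tuples of $k$-subsets whose indicator vectors sum to $\nu$. Put $h^\nu=\beta(\nu/N-(p,\dots,p))\in\Xi$ and $c_\beta=\log\binom qk+\beta k^2/(2q)$. Then
\[
\frac{\beta|\nu|^2}{2N}=N\Big[\frac{\beta k^2}{2q}+\frac{|h^\nu|^2}{2\beta}\Big]\ ,\qquad\sum_\nu n(\nu)\,e^{Nh\cdot h^\nu/\beta}=\binom qk^Ne^{N\Phi(h)}\quad(h\in\Xi)\ .
\]

The multiplicity of $\lambda$ is at most $n(\lambda)$, and the irreducible representation has dimension at most $(N+1)^{q^2}$. Keep only the term $\nu=\lambda$ in the second identity, with $h=h^\lambda$. This yields
\begin{equation}\label{e:up}
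Z_N(\beta)\,\mu_N^\beta(\lambda)\le N^{O(1)}\exp\{N[c_\beta-F_\beta(h^\lambda)]\}\ .
\end{equation}
Conversely, every weight $\nu$ of the representation $\lambda$ satisfies $|\nu|\le|\lambda|$. Using $|h^\nu|^2\ge2h\cdot h^\nu-|h|^2$, we obtain for every $h\in\Xi$
\begin{equation}\label{e:low}
Z_N(\beta)\ge e^{-O(1)}\sum_\nu n(\nu)\,e^{\beta|\nu|^2/(2N)}\ge e^{-O(1)}\exp\{N[c_\beta-F_\beta(h)]\}\ .
\end{equation}
The sum in \eqref{e:low} is the partition function of the classical model. There are at most $(N+1)^q$ diagrams, so \eqref{e:up} and \eqref{e:low} give the formula for $\psi$. They also show that $h^\lambda$ lies outside a given neighborhood of $\M_\beta$ with exponentially small probability. By \eqref{e:crit}, this is the second assertion.\qed

\end{document}
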